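\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
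\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ml}{-mod}

\begin{document}

\title{Rational representations of $GL_2$ over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the basic algebra of every block of rational representations of classical or quantum $GL_2$ over an arbitrary commutative local ring. In residue characteristic $p$, the answer is a specialisation of a single combinatorial algebra over $\ZZ[t_1,t_2,\dots]$, in which the $t_i$ become values of cyclotomic polynomials. This algebra is a flat deformation of the algebra $\underleftarrow{\cC}_p(F)$ of Miemietz and Turner.
\end{abstract}

\maketitle

\section{Introduction}

The group $GL_2$ is defined over the integers, and so are its Weyl modules. Over a field of characteristic zero these modules do not interact. Over a field of characteristic $p$ they interact according to a self-similar pattern, which is usually explained by the Frobenius morphism. Between the two lie the representations over rings such as $\ZZ_p$ and $\ZZ/p^k$, to which the Frobenius morphism does not lift. The purpose of this article is to show that the self-similar pattern does lift, and to describe the algebras which result.

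Let $F$ be an algebraically closed field of characteristic $p$. V.~Miemietz and W.~Turner defined an operator $\cC_p$ on algebras with a self-dual bimodule, and an inverse limit $\underleftarrow{\cC}_p(F)$ of its iterates. They proved that every block of $GL_2(F)$ becomes Morita equivalent to $\underleftarrow{\cC}_p(F)$ on passing to an associated graded ring (\cite{MT1}, Theorem 1). Their conjecture that this passage is unnecessary was settled in \cite{MT2}, where a quiver with relations is also given. On the Ringel dual side, D.~Tubbenhauer and P.~Wedrich found a presentation of the category of tilting modules \cite{TW}, which they extended with L.~Sutton and J.~Zhu to the quantum group over any field \cite{STWZ}.

All these descriptions are over a field. Over a discrete valuation ring, S.~K\"onig described the blocks of Schur algebras of cyclic defect \cite{Ko}. The projectors onto indecomposable tilting modules are known to exist over $\ZZ_{(p)}$ \cite{BLS}, and forms on Temperley--Lieb cell modules have recently been studied over a two dimensional local ring \cite{MSS}. For the finite groups $SL_2(p^f)$, the $p$-adic basic orders were found by G.~Nebe and F.~Eisele \cite{Ne}, \cite{Ei}. We know of no earlier description of a general block of the algebraic group, or of its Schur algebras, over a local ring other than a field.

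\bigskip

Here is our description. The operator $\cC_p$ is built from a zigzag algebra. We deform the zigzag relations to
$$\xi^2=\eta^2=0,\qquad \xi\eta+\eta\xi=t,$$
and obtain an operator $\cD_p$ which adjoins a new variable each time it is applied. After $n$ applications to $\ZZ$ we have an algebra $A_n$, free over $\ZZ[t_1,\dots,t_n]$, with vertices $0,1,\dots,p^n-1$. It has an explicit basis (Proposition \ref{basis}) and a short presentation (Theorem \ref{quiver}). Given a sequence $\bt=(t_1,t_2,\dots)$ in a commutative ring $R$, let $\cA_M(R;\bt)$ be the algebra obtained by specialising the variables and factoring out the vertices $\geq M$, for any $n$ with $p^n\geq M$. There are surjections
$$\cA_1(R;\bt)\twoheadleftarrow\cA_2(R;\bt)\twoheadleftarrow\cA_3(R;\bt)\twoheadleftarrow\cdots.$$
We write $\underleftarrow{\cA}(R;\bt)$ for their inverse limit, and $\underleftarrow{\cA}(R;\bt)\ml$ for the union of the categories $\cA_M(R;\bt)\ml$.

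Now let $R$ be a commutative local ring of residue characteristic $p>0$, and let $q\in R^\times$. Let $\ell$ be the least positive integer such that $1+q+\dots+q^{\ell-1}$ is not a unit. (If there is no such integer, or if the residue characteristic is zero, the answer is simpler, and is given in Remark \ref{degenerate}.) With $\Phi_m$ denoting the $m$th cyclotomic polynomial, put
$$\bt_d(q)=\big(\Phi_d(q),\ \Phi_{dp}(q),\ \Phi_{dp^2}(q),\ \dots\big).$$
Let $\cS_{R,q}(2,r)$ be the $q$-Schur algebra over $R$.

\begin{thm}\label{main}
Every block of $\cS_{R,q}(2,r)$ is Morita equivalent to $\cA_M(R;\bt_d(q))$. Here $M$ is the number of its simple modules, and $d$ is the least of the numbers $\ell,\ell p,\ell p^2,\dots$ which does not divide the ranks of its Weyl modules.

With $d$ defined in the same way, every block of rational representations of $q$-$GL_2$ over $R$ is equivalent to $\underleftarrow{\cA}(R;\bt_d(q))\ml$. In particular, every block of rational representations of the group scheme $GL_2$ over $R$ is equivalent to $\underleftarrow{\cA}(R;p,p,p,\dots)\ml$.
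\end{thm}

The ring $R$ need not be complete, noetherian or reduced, and $p=2$ is allowed. The blocks treated in \cite{MT1} and \cite{MT2} are those with $R=F$ and $q=1$, where all the $t_i$ vanish. We call $d$ the \emph{level} of the block. Over a field the level is invisible. Over a ring it need not be, and we can say exactly which blocks are equivalent.

\begin{cor}\label{classify}
A block of $\cS_{R,q}(2,r)$ of level $d$ and a block of $\cS_{R,q'}(2,r')$ of level $d'$ are Morita equivalent over $R$ if and only if they have the same number $M$ of simple modules, and
$$\Phi_{dp^i}(q)R=\Phi_{d'p^i}(q')R\qquad\text{for all $i\geq0$ with } p^i<M.$$
\end{cor}

For $q=q'=1$ the displayed condition always holds. So the blocks of classical Schur algebras which K.~Erdmann and A.~Henke proved to be Morita equivalent over $F$ \cite{EH} are already Morita equivalent over $\ZZ_{(p)}$.

\bigskip

Our proof of Theorem \ref{main} does not use the known case of a field. We work over a localisation of $\ZZ[\bq^{\pm1}]$, where the $t_i$ generate distinct primes. A quasi-hereditary algebra over such a ring can be rebuilt, one weight at a time, from the cokernels of the maps from standard to costandard modules. For $GL_2$ each cokernel has a simple head, and is simple or zero at every prime of height one. We prove that these two properties leave no freedom at all. It then remains to check them for the Schur algebra and for $A_n$. The quantum parameter is needed here even if one only cares about $q=1$, since it separates the $t_i$.

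The algebras $A_n$ are Ringel self-dual. As a consequence we also obtain the basic algebras of the Temperley--Lieb algebras over $R$, as idempotent subalgebras of specialisations of $A_n$ (Corollary \ref{TL}).

\section{Setup}

In this section $\cO$ is a commutative ring. Algebras and modules are finitely generated over the ground ring, and Morita equivalences are linear over it. We write $V^\vee=\Hom_\cO(V,\cO)$, and $\kappa(\fp)$ for the residue field at a prime $\fp$.

Let $\Lambda$ be a finite totally ordered set of \emph{labels}. Let $A$ be an algebra with idempotents $e_\la$, $\la\in\Lambda$, such that $A=\sum Ae_\la A$. Put $A^{\leq\la}=A/\sum_{\mu>\la}Ae_\mu A$. We call $A$ \emph{quasi-hereditary} if, for every $\la$, the $\cO$-modules $A^{\leq\la}e_\la$ and $e_\la A^{\leq\la}$ are free, $e_\la A^{\leq\la}e_\la$ is free on $e_\la$, and multiplication
$$A^{\leq\la}e_\la\otimes_\cO e_\la A^{\leq\la}\longrightarrow A^{\leq\la}e_\la A^{\leq\la}$$
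is bijective. This is a form of the split quasi-heredity of \cite{CPS}, \cite{Rou}, and it is preserved by base change. The standard and costandard modules are $\Delta(\la)=A^{\leq\la}e_\la$ and $\nabla(\la)=(e_\la A^{\leq\la})^\vee$. Multiplication into $e_\la A^{\leq\la}e_\la=\cO$ gives a homomorphism
$$\iota_\la:\Delta(\la)\to\nabla(\la),\qquad\text{and we put}\quad Q(\la)=\operatorname{coker}\iota_\la.$$
Note that $e_\la Q(\la)=0$.

Let $K$ be a field over $\cO$. The simple $K\otimes A$-modules are the images $L_K(\la)$ of the maps $K\otimes\iota_\la$. They are absolutely simple, $L_K(\la)$ is the head of $K\otimes\Delta(\la)$, and
\begin{equation}\label{dimL}
\dim L_K(\la)=\rk\nabla(\la)-\dim K\otimes Q(\la).
\end{equation}
A module has \emph{highest label} $\la$ if it is killed by the $e_\mu$ with $\mu>\la$, but not by $e_\la$. Over $K$, such a module has $L_K(\la)$ as a composition factor. If $A$ has an anti-involution fixing each $e_\la$, the resulting duality fixes the simple modules and exchanges $\Delta(\la)$ with $\nabla(\la)$.

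Let $A'$ be a second quasi-hereditary algebra with the same labels, whose data we mark with a prime. A Morita equivalence from $A$ to $A'$ is \emph{labelled} if it takes each $\Delta(\la)$ to $\Delta'(\la)$. It then takes $L_K(\la)$ to $L'_K(\la)$, for every $K$.

\begin{lem}\label{glue}
Let $\la$ be the largest label, and suppose $\iota_\la,\iota'_\la$ are injective. Put $\bar A=A/Ae_\la A$ and $\bar A'=A'/A'e'_\la A'$. Let $\bar P$ be an $\bar A'$-$\bar A$-bimodule inducing a labelled equivalence, such that $\bar P\otimes_{\bar A}Q(\la)\cong Q'(\la)$. Then $\bar P$ \emph{extends} to $A$: there is an $A'$-$A$-bimodule $P$ inducing a labelled equivalence, with $P\otimes_A\bar A\cong\bar P$.
\end{lem}

\begin{proof}
We drop $\la$ from the notation. Consider the additive category of triples $(X,V,\pi)$, where $X$ is a projective right $\bar A$-module, $V$ is a free $\cO$-module, and $\pi:V\to X\otimes_{\bar A}Q$ is an $\cO$-linear surjection. Morphisms are pairs of maps compatible with $\pi$. The surjections $\nabla\to Q$ and $\nabla'\to Q'\cong\bar P\otimes_{\bar A}Q$ give objects
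$$G=(\bar A,\nabla,\pi),\qquad G'=(\bar P,\nabla',\pi').$$

The natural map $A\to\End(G)$ is an isomorphism. Indeed, both algebras surject onto $\bar A$, with respective kernels $AeA\cong Ae\otimes eA$ and $\Hom_\cO(\nabla,\iota\Delta)\cong\Delta\otimes\nabla^\vee$. For $x\in Ae$ and $y\in eA$, the product $xy$ acts on $\nabla$ by $\varphi\mapsto\varphi(y)\iota(x)$, so the first kernel maps isomorphically to the second. Since $\End_{\bar A}(\bar P)=\bar A'$, the same argument gives $A'\cong\End(G')$.

The idempotents $e$ and $e'$ cut out summands of $G$ and $G'$ isomorphic to $O=(0,\cO,0)$. As in Schanuel's lemma, two triples with the same first term become isomorphic after adding copies of $O$:
$$(X,V_1\oplus V_2,(\pi_1,0))\cong(X,V_1\oplus V_2,(\pi_1,\pi_2))\cong(X,V_1\oplus V_2,(0,\pi_2)).$$
Every projective $X$ is the first term of a triple, and $\bar A$ and $\bar P$ are progenerators. Therefore every triple is a summand of a sum of copies of $G$, and also of a sum of copies of $G'$. Hence $P=\Hom(G,G')$ induces a Morita equivalence. It takes $\Delta=Ae$ to $Pe\cong\Hom(O,G')\cong A'e'=\Delta'$.

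Finally, the map $P\to\Hom_{\bar A}(\bar A,\bar P)=\bar P$ is surjective because $\nabla$ is free. Its kernel consists of the morphisms which factor through a sum of copies of $O$, and so equals $PeA$. Thus $P\otimes_A\bar A\cong\bar P$, which also takes care of the remaining standard modules.
\end{proof}

The next theorem is the basis of the paper. Recovering a deformed category from its behaviour in codimension one is an idea familiar from the work of Andersen, Jantzen and Soergel \cite{AJS}.

\begin{thm}\label{rigid}
Let $\cO$ be a normal noetherian local domain with residue field $\kappa$, and suppose all the maps $\iota_\la,\iota'_\la$ are bijective over its field of fractions. Suppose that for each $\la$, either $Q(\la)$ and $Q'(\la)$ are both zero, or the following hold.
\begin{enumerate}
\item[(a)] The heads of $\kappa\otimes Q(\la)$ and $\kappa\otimes Q'(\la)$ are simple, with the same label $u$, and $e'_uQ'(\la)$ is a cyclic $\cO$-module.
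\item[(b)] For each prime $\fp$ of height one, the localisations $Q(\la)_\fp$ and $Q'(\la)_\fp$ are either both zero, or are $L_{\kappa(\fp)}(\mu)$ and $L'_{\kappa(\fp)}(\mu)$ for a common label $\mu$.
\end{enumerate}
Then there is a labelled equivalence from $A$ to $A'$. Moreover, every labelled equivalence from $A^{\leq\la}$ to $A'^{\leq\la}$ extends to one from $A$ to $A'$.
\end{thm}

\begin{proof}
We add one label at a time, starting from the zero algebra. So let $\la$ be the largest label, and let $\bar P$ induce a labelled equivalence from $\bar A$ to $\bar A'$. By Lemma \ref{glue} it is enough to prove that $U=\bar P\otimes_{\bar A}Q(\la)$ is isomorphic to $U'=Q'(\la)$. We may assume (a) and (b).

Since $\cO$ is normal and $\Delta(\la)$ is free, $\Delta(\la)$ is the intersection of its localisations at the primes $\fp$ of height one. Hence $Q(\la)$ embeds in $\prod_\fp Q(\la)_\fp$. The same holds for $U'$, and for $U$, which as an $\cO$-module is a summand of a sum of copies of $Q(\la)$.

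By (a), both $\kappa\otimes U$ and $\kappa\otimes U'$ have head $L'_\kappa(u)$. Choose $x\in e'_uU$ and $x'\in e'_uU'$ with nonzero images in these heads. By Nakayama's lemma they generate $U$ and $U'$. By (b) there is an isomorphism $U_\fp\cong U'_\fp$ for each $\fp$. If these modules are nonzero, then $e'_uU'_\fp$ has dimension at most one over $\kappa(\fp)$, and the images $x_\fp$, $x'_\fp$ of our generators are nonzero vectors in it. So in every case $x_\fp$ and $x'_\fp$ have the same annihilator in $\bar A'$. Therefore
$$\operatorname{Ann}(x)=\bigcap_\fp\operatorname{Ann}(x_\fp)=\bigcap_\fp\operatorname{Ann}(x'_\fp)=\operatorname{Ann}(x'),$$
and $U\cong U'$.
\end{proof}

\section{Algebraic constructions}\label{constructions}

In this section $p\geq2$ may be any integer. Take the quiver with vertices $-1,0,\dots,p-1$ and one arrow in each direction between neighbours. Let $\xi$ be the sum of the ascending arrows and $\eta$ the sum of the descending ones, so that $\xi e_k=e_{k+1}\xi$ and $\eta e_k=e_{k-1}\eta$. Let $Z$ be its path algebra over $\ZZ[t]$, modulo
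$$\xi^2=\eta^2=0,\qquad\xi\eta+\eta\xi=t.$$
This is the generic Green order of a line (cf.\ \cite{Rog}). For $0\leq k\leq p-1$ it has a representation $\rho_k$ on $2\times2$ matrices, whose rows and columns belong to the vertices $k-1,k$, with
$$\rho_k(\eta)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\rho_k(\xi)=\begin{pmatrix}0&0\\t&0\end{pmatrix}.$$
The vertices, the arrows, and the loops $\eta\xi e_k$ for $0\leq k\leq p-2$ span $Z$ over $\ZZ[t]$. The $\rho_k$ show that they form a basis. Note that $\eta\xi e_{-1}=te_{-1}$.

Form the skew group ring $Z\oplus Z\sigma$, where
$$\sigma^2=1,\qquad\sigma e_k\sigma=e_{p-2-k},\qquad\sigma\xi\sigma=\eta.$$
It is graded, with $|\sigma|=0$, $|\xi|=|\eta|=1$ and $|t|=2$. It has an anti-involution $*$ which fixes $\sigma$ and the vertices, and exchanges $\xi$ with $\eta$. Put
$$e=1-e_{-1},\qquad\ba=eZe,\qquad\bx=eZ\sigma e.$$
For a $\ZZ/2$-graded ring $A\oplus T$ we write $T^j$ for the $j$-fold product of $T$ inside the ring, with $T^0=A$. Thus $T^{j+2}\subseteq T^j$. This notation applies to $\ba\oplus\bx$.

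For $\alpha,\gamma\in\{0,1\}$ and $0\leq k\leq p-1$, let $z(\alpha,k,\gamma)=\sigma^\alpha\eta^\gamma e_k$. Call the triple $(\alpha,k,\gamma)$ \emph{allowed} if this element ends at a vertex other than $-1$, that is, unless the triple is $(0,0,1)$ or $(1,p-1,0)$.

\begin{lem}\label{small}
Fix $\alpha,\beta\in\{0,1\}$. The products $z(\alpha,k,\gamma)z(\beta,k,\gamma')^*$ in which both triples are allowed form a $\ZZ[t]$-basis of $\bx^{\alpha+\beta}$.
\end{lem}

\begin{proof}
The elements $\eta^\gamma e_k\xi^{\gamma'}$ with $0\leq k\leq p-1$ form a basis of the ideal $ZeZ$, and $\bx^{\alpha+\beta}=e\sigma^\alpha(ZeZ)\sigma^\beta e$.
\end{proof}

Let $A\oplus T$ be a $\ZZ/2$-graded ring without additive torsion. For a graded $\ZZ[t]$-submodule $\bn=\bigoplus\bn_j$ of $\ba\oplus\bx$, let $\bn\circ T$ be the $\ZZ[t]$-span of $\sum_j\bn_j\otimes T^j$ in $(\ba\oplus\bx)\otimes_\ZZ(A\oplus T)$. Clearly $(\bn\circ T)(\bn'\circ T)=(\bn\bn')\circ T$. If $\bn$ has a homogeneous $\ZZ[t]$-basis $\{b\}$, then the inclusions $T^{j+2}\subseteq T^j$ give
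\begin{equation}\label{circ}
\bn\circ T=\bigoplus_b\ZZ[t]b\otimes T^{|b|}.
\end{equation}

\begin{defn}
The operator $\cD_p$ takes $A\oplus T$ to the $\ZZ/2$-graded ring $(\ba\circ T)\oplus(\bx\circ T)$. We put $A_0\oplus T_0=\ZZ\oplus\ZZ\sigma$, with $\sigma^2=1$, and $A_n\oplus T_n=\cD_p(A_{n-1}\oplus T_{n-1})$. The variable adjoined at the $i$th step is called $t_i$.
\end{defn}

The product $\circ$ is modelled on the operators $\mathbb{O}_{(c,x)}$ of \cite{MT2}, with powers of $T$ in a ring taking the place of tensor powers. By (\ref{circ}), $\ba\circ T$ is obtained by adjoining the variable $t$ to
\begin{equation}\label{layers}
\bigoplus_{k=0}^{p-1}e_k\otimes A\ \oplus\ \bigoplus_{k=0}^{p-2}\big(\xi e_k\otimes T\ \oplus\ \eta e_{k+1}\otimes T\ \oplus\ \eta\xi e_k\otimes T^2\big).
\end{equation}
The ring $A_n\oplus T_n$ is a $\ZZ^n$-graded algebra over $\cR_n=\ZZ[t_1,\dots,t_n]$. It is a $*$-stable subalgebra of $(\ba\oplus\bx)^{\otimes n}\otimes(\ZZ\oplus\ZZ\sigma)$, whose factors we number $n,\dots,1,0$ from left to right.

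Write each integer $0\leq c<p^n$ as $\sum_{i=1}^nc_ip^{i-1}$ in base $p$, and put $e_c=e_{c_n}\otimes\dots\otimes e_{c_1}\otimes1$. These orthogonal idempotents sum to the identity of $A_n$. For $\alpha\in\{0,1\}$, let $D^\alpha(c)$ be the set of $\delta=(\delta_{n+1},\dots,\delta_1)\in\{0,1\}^{n+1}$ such that $\delta_{n+1}=\alpha$ and every $(\delta_{i+1},c_i,\delta_i)$ is allowed. The latter condition reads
\begin{equation}\label{carry}
\delta_i\leq\delta_{i+1}\ \text{ if }c_i=0,\qquad\qquad\delta_i\geq\delta_{i+1}\ \text{ if }c_i=p-1.
\end{equation}
For $\delta\in D^\alpha(c)$ put
$$y_{c,\delta}=z(\delta_{n+1},c_n,\delta_n)\otimes\dots\otimes z(\delta_2,c_1,\delta_1)\otimes\sigma^{\delta_1}.$$
Thus $y_{c,0}=e_c$. We have $y_{c,\delta}=e_wy_{c,\delta}e_c$, where $w=w(c,\delta)$ has digits
\begin{equation}\label{target}
w_i=c_i-\delta_i\ \text{ if }\delta_{i+1}=0,\qquad\qquad w_i=p-2-c_i+\delta_i\ \text{ if }\delta_{i+1}=1.
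\end{equation}
Reading the digits from the top, we see that $w(c,-)$ is injective on $D^\alpha(c)$, and that $w(c,\delta)<c$ for $0\neq\delta\in D^0(c)$.

\begin{prop}\label{basis}
Let $A=A_n$, $T=T_n$ and $\alpha,\beta\in\{0,1\}$. The elements
$$y_{a,\delta}\,y_{a,\eps}^*\qquad(0\leq a<p^n,\ \delta\in D^\alpha(a),\ \eps\in D^\beta(a))$$
form an $\cR_n$-basis of $T^{\alpha+\beta}$. Those with $a\geq c$ span $\sum_{a\geq c}T^\alpha e_aT^\beta$. Multiplication $T\otimes_AT\to T^2$ is bijective.
\end{prop}

\begin{proof}
By Lemma \ref{small} and (\ref{circ}), $T_n^{\alpha+\beta}=\bx^{\alpha+\beta}\circ T_{n-1}$ is the direct sum of the spaces $\ZZ[t_n]\,z(\alpha,k,\gamma)z(\beta,k,\gamma')^*\otimes T_{n-1}^{\gamma+\gamma'}$. The first assertion follows by induction on $n$.

Taking $\beta=0$, we find that $T^\alpha e_c$ is spanned by the $y_{c,\delta}$ modulo $\sum_{a>c}T^\alpha e_aAe_c$. Applying $*$ gives the corresponding statement for $e_cT^\beta$. By descending induction on $c$, the image of $\sum_{a\geq c}T^\alpha e_a\otimes e_aT^\beta$ in $T^\alpha\otimes_AT^\beta$ is spanned by the $y_{a,\delta}\otimes y_{a,\eps}^*$ with $a\geq c$. These tensors multiply to linearly independent elements, which proves the other two assertions.
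\end{proof}

\begin{thm}\label{qh}
The algebra $A_n$ is quasi-hereditary with respect to the idempotents $e_c$, and $\Delta(c)$ has basis $\{y_{c,\delta}:\delta\in D^0(c)\}$. Writing $t^\delta=\prod_{i=1}^nt_i^{\delta_i}$, we have
$$Q(c)=\bigoplus_{\delta\in D^0(c)}e_{w(c,\delta)}Q(c),\qquad e_{w(c,\delta)}Q(c)\cong\cR_n/(t^\delta).$$
\end{thm}

\begin{proof}
The first sentence follows from Proposition \ref{basis} with $\alpha=\beta=0$. For distinct $\delta,\eps\in D^0(c)$ we have $y_{c,\eps}^*y_{c,\delta}=0$, since $w(c,\delta)\neq w(c,\eps)$. It remains to show that $y_{c,\delta}^*y_{c,\delta}=t^\delta e_c$ in $A_n^{\leq c}$.

The algebra $e_cA_ne_c$ has a basis consisting of the $y_{a,\eps}y_{a,\eps}^*$ with $\eps\in D^0(a)$ and $w(a,\eps)=c$. It therefore lies in $\bigotimes_ie_{c_i}Ze_{c_i}$. The lower right entry of $\rho_k$ is a homomorphism $e_kZe_k\to\ZZ[t]$, with $\xi\eta e_k\mapsto t$ and $\eta\xi e_k\mapsto0$. Together these give a homomorphism $\chi:e_cA_ne_c\to\cR_n$. If $\eps\neq0$ and $i$ is greatest with $\eps_i=1$, then the $i$th factor of $y_{a,\eps}y_{a,\eps}^*$ is $\eta\xi e_{c_i}$. So $\chi$ kills every basis element except $e_c$, and is the projection onto $e_cA_n^{\leq c}e_c$. The $i$th factor of $y_{c,\delta}^*y_{c,\delta}$ is $(\xi\eta)^{\delta_i}e_{c_i}$, so $\chi$ sends this element to $t^\delta$.
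\end{proof}

By Proposition \ref{basis}, the map $x\mapsto e_0\otimes x$ identifies $A_{n-1}[t_n]$ with $A_n^{\leq p^{n-1}-1}$. Hence, for a sequence $\bt$ in a commutative ring $R$, the algebra
$$\cA_M(R;\bt)=R\otimes_{\cR_n}A_n^{\leq M-1}$$
does not depend on the choice of $n$ with $p^n\geq M$.

We now check the conditions of Theorem \ref{rigid}. If $c=hp^{i-1}+l$, with $h\geq1$ and $0\leq l<p^{i-1}$, put
$$s_i(c)=hp^{i-1}-1-l.$$

\begin{lem}\label{modelhead}
Let $K$ be a field in which every $t_j$ is specialised to zero, and let $p^{i-1}\leq c<p^i$. Then $K\otimes\nabla(c)$ has simple head $L_K(s_i(c))$.
\end{lem}

\begin{proof}
Define $\mu\in D^0(c)$ by $\mu_k=1$ for $k\leq i$ and $\mu_k=0$ for $k>i$. Then $w(c,\mu)=s_i(c)$. Let $\delta\in D^0(c)$ and $w=w(c,\delta)$. By (\ref{carry}), $\delta_k\leq\mu_k$ for all $k$. The element
$$b_k=\sigma^{\mu_{k+1}}\eta^{\mu_k-\delta_k}\sigma^{\delta_{k+1}}e_{w_k}$$
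satisfies $b_kz(\delta_{k+1},c_k,\delta_k)=z(\mu_{k+1},c_k,\mu_k)$. It lies in $\bx^{\mu_{k+1}-\delta_{k+1}}$ and has degree $\mu_k-\delta_k$. So $b=b_n\otimes\dots\otimes b_1\otimes\sigma^{\mu_1-\delta_1}$ belongs to $A_n$, and $by_{c,\delta}=y_{c,\mu}$.

The idempotents $e_w$ separate the $y_{c,\delta}$. Hence every nonzero submodule of $K\otimes\Delta(c)$ contains one of them, and so contains $y_{c,\mu}$. By (\ref{dimL}) and Theorem \ref{qh}, all simple modules over $K$ are one dimensional. The socle of $K\otimes\Delta(c)$ is therefore $L_K(s_i(c))$, and we conclude by duality.
\end{proof}

\begin{lem}\label{modelloc}
Change base to a discrete valuation ring with residue field $K$, in which $t_i$ is a uniformiser and the other $t_j$ are units. Then $Q(c)=0$ if $c<p^{i-1}$, and $Q(c)\cong L_K(s_i(c))$ otherwise. In the latter case $s_i(c)=w(c,\nu)$ for some $\nu\in D^0(c)$.
\end{lem}

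\begin{proof}
By Theorem \ref{qh}, $Q(c)$ is a $K$-vector space with a basis indexed by $D=\{\delta\in D^0(c):\delta_i=1\}$. If $c<p^{i-1}$, then $D$ is empty by (\ref{carry}). Otherwise let $j\geq i$ be least with $c_j\neq0$. Every $\delta\in D$ has $\delta_i=\dots=\delta_j=1$. Define $\nu\in D$ by $\nu_k=1$ for $k\leq j$ and $\nu_k=0$ for $k>j$. Then $c'=w(c,\nu)$ has digits
$$c'_k=c_k\quad(k>j),\qquad c'_j=c_j-1,\qquad c'_k=p-1-c_k\quad(k<j),$$
so $c'=s_i(c)$. If $\nu\neq\delta\in D$, the highest position $k$ at which the two differ has $k>j$ or $k<i$. In both cases (\ref{target}) gives $w(c,\delta)_k=c'_k-1$, while the higher digits agree. So $Q(c)$ has highest label $c'$, and $L_K(c')$ is a composition factor.

By (\ref{dimL}), the dimension of $L_K(c')$ is the size of $D'=\{\delta'\in D^0(c'):\delta'_i=0\}$. Every $\delta'\in D'$ has $\delta'_i=\dots=\delta'_j=0$. Replacing $\delta_k$ by $1-\delta_k$ for all $k\leq j$ is a bijection from $D$ to $D'$. Indeed, the conditions (\ref{carry}) for $c$ and $c'$ coincide at positions $k>j$, correspond under this replacement at positions $k<j$, and hold automatically at $j$, because $c_j\neq0$ and $c'_j\neq p-1$. Thus $Q(c)$ and $L_K(c')$ have the same dimension.
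\end{proof}

\begin{cor}\label{isblock}
If $R$ is local and the $t_i$ lie in its maximal ideal, then $\cA_M(R;\bt)$ is basic and indecomposable, and each $e_c\cA_M(R;\bt)e_c$ is local.
\end{cor}

\begin{proof}
The simple modules are one dimensional over the residue field, one at each vertex, which gives the first and last assertions. Since $s_1(c)=c-1$, Lemma \ref{modelloc} provides a basis element $y_{c,\nu}$ joining any two consecutive vertices.
\end{proof}

We close this section with Ringel self-duality. Put $\bar c=p^n-1-c$.

\begin{thm}\label{ringel}
Let $A$ and $T$ be obtained from $A_n$ and $T_n$ by any base change. The left module $T$ has a standard and a costandard filtration, and right multiplication gives $A\cong\End_A(T)^{op}$. The summand $Te_{\bar c}$ is filtered by one copy of $\Delta(c)$ and by modules $\Delta(a)$ with $a<c$.
\end{thm}

\begin{proof}
We work over $\cR_n$; the filtrations and isomorphisms we find are preserved by base change. By Proposition \ref{basis}, the submodules $\sum_{a\geq c}Ae_aT$ filter $T$, and the layer belonging to $a$ is a direct sum of copies $\Delta(a)y_{a,\eps}^*$ of $\Delta(a)$, for $\eps\in D^1(a)$. By (\ref{target}) we have $w(a,\eps)\leq\bar a$, with equality exactly for $\eps=(1,\dots,1)$. This proves the last assertion. Applying $*$, the right module $T$ also has a standard filtration.

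Define $\tau:Z\oplus Z\sigma\to\ZZ[t^{\pm1}]$ to be zero on $Z\sigma$, and $t^{-1}\sum_k(-1)^k\tr\rho_k$ on $Z$. It kills the arrows and $e_0,\dots,e_{p-2}$, and takes the value $\pm1$ on each closed path of length two. The bases in Lemma \ref{small} have the following elements of even degree:
$$\begin{array}{c|c|c}
&\text{degree }0&\text{degree }2\\ \hline
\ba&e_k\quad(0\leq k\leq p-1)&\eta\xi e_k\quad(0\leq k\leq p-2)\\
\bx&e_k\sigma\quad(0\leq k\leq p-2)&\eta\xi e_k\sigma\quad(0\leq k\leq p-2)\\
\bx^2&e_k\quad(0\leq k\leq p-2)&\xi\eta e_k\quad(0\leq k\leq p-1).
\end{array}$$
Their elements of degree one are arrows, multiplied by $\sigma$ in the case of $\bx$. They are permuted by $*$, and are the same for $\ba$ and $\bx^2$. Let $b,b'$ run over the bases of $\bx^j$ and $\bx^{2-j}$, where $0\leq j\leq2$. We see that $\tau(bb')\in\ZZ[t]$, that $\tau(bb')=0$ unless $|b|+|b'|$ is $2$ or $4$, and that the values with $|b|+|b'|=2$ form a signed permutation matrix.

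Let $\tau_0$ be the coefficient of $1$ on $\ZZ\oplus\ZZ\sigma$, and let $\tau_n=\tau\otimes\tau_{n-1}$. We claim that
\begin{equation}\label{perfect}
T_n^j\times T_n^{2-j}\to\cR_n,\qquad(x,x')\mapsto\tau_n(xx')
\end{equation}
is a perfect pairing, for $0\leq j\leq2$. This is clear for $n=0$. In general, decompose both sides by (\ref{circ}). By the last paragraph and induction, the pairing takes values in $\cR_n$, and is block triangular with the perfect pairings $\pm\tau_{n-1}$ on the diagonal. This proves the claim.

Taking $j=1$, the left module $T$ is dual to the right module $T$, and so has a costandard filtration. Taking $j=2$ and using Proposition \ref{basis}, we get
$$\End_A(T)\cong\Hom_A(T,T^\vee)\cong(T\otimes_AT)^\vee\cong(T^2)^\vee\cong A.$$
Under these isomorphisms, right multiplication by an element of $A$ corresponds to that element.
\end{proof}

\section{Schur algebras}\label{schur}

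Let $R,q,p,\ell$ be as in the introduction. Let $\cO$ be the localisation of $\ZZ[\bq^{\pm1}]$ at the preimage of the maximal ideal of $R$ under $\bq\mapsto q$, and let $\kappa$ be its residue field. Then $\cO$ is a regular local ring which maps to $R$. For $m\geq2$, the element $\Phi_m=\Phi_m(\bq)$ is a nonunit of $\cO$ exactly when $m$ belongs to
$$\cM=\{\ell,\ell p,\ell p^2,\dots\}.$$
The $\Phi_m$ with $m\in\cM$ generate distinct primes of height one. The Gaussian binomial coefficients factorise as
\begin{equation}\label{kummer}
\qb{x+y}{x}=\prod\Phi_m,\qquad\text{over those $m$ with }(x\bmod m)+(y\bmod m)\geq m.
\end{equation}

Let $\cS=\cS_{\cO,\bq}(2,r)$ be the $q$-Schur algebra of Dipper and James, so that $\cS_{R,q}(2,r)=R\otimes_\cO\cS$. We label a partition $(\la_1,\la_2)$ of $r$ by $N=\la_1-\la_2+1$. The set of labels is
$$\Lambda_r=\{N:1\leq N\leq r+1,\ N\equiv r+1\bmod2\}.$$
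We use the following standard facts.

The algebra $\cS$ is quasi-hereditary with respect to its dominant weight idempotents, and has an anti-involution fixing them. The Weyl module $\Delta(N)$ has $N$ weight spaces, each of rank one (\cite{Ma}, Chapter 4). After adjoining a square root of $\bq$, the algebra $\cS$ is a quotient of Lusztig's integral form of quantum $\mathfrak{gl}_2$ \cite{Du}. The Weyl module then has a basis of weight vectors $v_j=\mathsf F^{(j)}v_0$, for $0\leq j<N$, and up to units
\begin{equation}\label{action}
\mathsf F^{(a)}v_j=\qb{j+a}{a}v_{j+a},\qquad\mathsf E^{(a)}v_j=\qb{N-1-j+a}{a}v_{j-a}.
\end{equation}
On the $j$th weight space, $\iota_N$ is given by the scalar with which $\mathsf E^{(j)}\mathsf F^{(j)}$ acts on $v_0$. Adjoining the square root is faithfully flat, so over $\cO$ itself the weight space decomposition of $Q(N)$ is
\begin{equation}\label{QN}
Q(N)\cong\bigoplus_{j=0}^{N-1}\cO\Big/\qb{N-1}{j}\cO.
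\end{equation}

The next two lemmas are forms of well-known properties of Weyl modules in rank one; for the algebraic group, the submodule structure goes back to Carter and Cline \cite{CC}. We include proofs in the generality we need.

\begin{lem}\label{schurloc}
Let $m\in\cM$, $\fp=(\Phi_m)$, and $N=hm+b$ with $0\leq b<m$. Then $Q(N)_\fp=0$ if $h=0$ or $b=0$, and $Q(N)_\fp\cong L_{\kappa(\fp)}(hm-b)$ otherwise.
\end{lem}

\begin{proof}
By (\ref{kummer}), $\Phi_m$ divides $\qb{N-1}{j}$ at most once, and does so exactly when $0<b\leq(j\bmod m)$. So $Q(N)_\fp$ is zero if $b=0$, and is a $\kappa(\fp)$-vector space of dimension $h(m-b)$ if $b>0$. Let $h,b>0$. The highest weight occurs at $j=b$, and has label $N-2b=(h-1)m+(m-b)$. By (\ref{dimL}) and the count just made, the simple module with this label has dimension $(hm-b)-(h-1)b=h(m-b)$. It is therefore the whole of $Q(N)_\fp$.
\end{proof}

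\begin{lem}\label{schurhead}
Let $m$ be the largest element of $\cM$ less than $N$, and suppose $N=hm+b$ with $0<b<m$. Then $\kappa\otimes\nabla(N)$ has simple head $L_\kappa(hm-b)$.
\end{lem}

\begin{proof}
By duality it is enough to find the socle of $\kappa\otimes\Delta(N)$. We may extend $\kappa$ so as to use (\ref{action}). A nonzero submodule contains some $v_{gm+f}$, with $0\leq f<m$. Apply $\mathsf E^{(gm)}$, $\mathsf F^{(m-1-f)}$ and $\mathsf E^{(m-1-b)}$ in turn. This leads through $v_f$ and $v_{m-1}$ to $v_b$, with coefficients
$$\qb{N-1-f}{gm},\qquad\qb{m-1}{f},\qquad\qb{hm-1}{m-1-b}.$$
Each has the form $\qb{x+y}{x}$, with $x+y<N$, and with $x$ or $x+y+1$ divisible by $m$. Every element of $\cM$ divides $m$ or is at least $N$, so these coefficients are units by (\ref{kummer}). Thus the socle is simple, generated by $v_b$. For $1\leq a\leq b$, the coefficient $\qb{hm-1+a}{a}$ in $\mathsf E^{(a)}v_b$ is divisible by $\Phi_m$. So $v_b$ is a highest weight vector, and its label is $N-2b=hm-b$.
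\end{proof}

The \emph{level} of a positive integer $N$ is the least $d\in\cM$ which does not divide it. The \emph{class} of $N$ consists of the positive integers congruent to $\pm N$ modulo $2d$. These all have level $d$, so the classes partition the positive integers. A class $\Gamma$ of level $d=d(\Gamma)$ has exactly one element $N_c$ with $cd<N_c<(c+1)d$, for each $c\geq0$.

\begin{thm}\label{schurthm}
There is a labelled Morita equivalence from $\cS_{R,q}(2,r)$ to
$$\prod_\Gamma\cA_{|\Gamma\cap\Lambda_r|}\big(R;\bt_{d(\Gamma)}(q)\big),$$
where $\Gamma$ runs over the classes meeting $\Lambda_r$, and the vertex $c$ of the factor $\Gamma$ has label $N_c\in\Gamma$. The factors are the blocks of this algebra.
\end{thm}

\begin{proof}
The last statement is Corollary \ref{isblock}. By base change, it is enough to prove the first for $(R,q)=(\cO,\bq)$. Let $A'$ be the displayed product. By Theorem \ref{qh} it is quasi-hereditary with labels $\Lambda_r$. We apply Theorem \ref{rigid} to $\cS$ and $A'$. The maps $\iota$, $\iota'$ are bijective over the field of fractions, by (\ref{QN}) and Theorem \ref{qh}.

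Fix a class of level $d$, and an element $N_c\in\Lambda_r$ in it. Let $m=dp^{i-1}$, so that $t_i=\Phi_m$. Then $N_c=hm+b$, with $h=\lfloor c/p^{i-1}\rfloor$ and $0<b<m$. If $h\geq1$, then $hm-b=2hm-N_c$ belongs to the same class, and lies between $s_i(c)d$ and $(s_i(c)+1)d$. Hence
\begin{equation}\label{match}
hm-b=N_{s_i(c)}.
\end{equation}
Lemmas \ref{modelloc} and \ref{schurloc} now give condition (b) at the prime $(t_i)$. At every other prime of height one, $Q'(N_c)$ vanishes by Theorem \ref{qh}. So does $Q(N_c)$, by (\ref{kummer}), (\ref{QN}) and Lemma \ref{schurloc}, since the elements of $\cM$ less than $d$ divide $N_c$.

If $c=0$, both modules are zero. Otherwise both are nonzero, as we see at $(t_1)$. Choose $i$ with $p^{i-1}\leq c<p^i$. Then $dp^{i-1}$ is the largest element of $\cM$ less than $N_c$. By Lemmas \ref{modelhead} and \ref{schurhead}, together with (\ref{match}), the modules $\kappa\otimes\nabla(N_c)$ and $\kappa\otimes\nabla'(N_c)$ have simple heads labelled by $u=N_{s_i(c)}$. The same is true of their nonzero quotients $\kappa\otimes Q(N_c)$ and $\kappa\otimes Q'(N_c)$. Finally, $e'_uQ'(N_c)$ is cyclic by Theorem \ref{qh}. This gives condition (a).
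\end{proof}

\begin{remark}\label{degenerate}
The same proof deals with the pairs $(R,q)$ set aside in the introduction. If $\ell$ does not exist, then $\cM$ is empty and every $Q(N)$ is zero, so each block is Morita equivalent to $R$. If $\ell$ exists and the residue characteristic is zero, then $\cM=\{\ell\}$. Each label divisible by $\ell$ then gives a block Morita equivalent to $R$. The other labels fall into classes of level $\ell$. A class with $M$ elements in $\Lambda_r$ gives the block $\cA_M(R;\Phi_\ell(q))$, formed with $n=1$ and with any integer $\geq\max(M,2)$ in the role of $p$.
\end{remark}

\section{$GL_2$}

In this section we pass to the limit, and complete the proof of Theorem \ref{main}.

By $q$-$GL_2$ we mean the quantum group of Dipper and Donkin \cite{DD}, which for $q=1$ is the group scheme $GL_2$. Its coordinate ring is obtained from the bialgebra $\bigoplus_{r\geq0}\cS_{R,q}(2,r)^\vee$ of quantum matrices by inverting the determinant, a group-like normal element of degree two. A \emph{rational representation} is a comodule which is finitely generated over $R$.

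Multiplication by the determinant is injective over every field. Its dual over $\cO$ is therefore a surjection of algebras $\cS_{\cO,\bq}(2,r+2)\to\cS_{\cO,\bq}(2,r)$. This kills the idempotent with label $r+3$ and preserves those with smaller labels. The ranks of the two algebras differ by $(r+3)^2$, so
$$\cS_{\cO,\bq}(2,r)\cong\cS_{\cO,\bq}(2,r+2)^{\leq r+1}.$$
A rational representation becomes polynomial on tensoring with a power of the determinant. The category of rational representations over $R$ is thus the direct sum, over $r\in\ZZ$, of the unions $\bigcup_k\cS_{R,q}(2,r+2k)\ml$.

\begin{proof}[Proof of Theorem \ref{main}]
The statement about Schur algebras is Theorem \ref{schurthm}, since $\Delta(N)$ has rank $N$. Fix $r\in\ZZ$. By the last part of Theorem \ref{rigid}, we can choose the equivalences for the algebras $\cS_{\cO,\bq}(2,r+2k)$ successively, so that each extends the one before. This remains so after base change to $R$. They therefore combine to an equivalence
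$$\bigcup_k\cS_{R,q}(2,r+2k)\ml\ \simeq\ \bigoplus_\Gamma\underleftarrow{\cA}\big(R;\bt_{d(\Gamma)}(q)\big)\ml,$$
where $\Gamma$ runs over the classes whose elements have the parity of $r+1$. The summands are indecomposable by Corollary \ref{isblock}. If $q=1$, then $\ell=p$, and $\Phi_{p^j}(1)=p$ for all $j\geq1$.
\end{proof}

\begin{remark}
Let $F$ be algebraically closed of characteristic $p$. Then $\cA_{p^n}(F;0,0,\dots)$ is isomorphic to $\cC_p^n(F)$, since both are basic algebras of a block of a Schur algebra with $p^n$ simple modules, by Theorem \ref{main} and by \cite{MT2}, Section 1, respectively. The trivial extensions of \cite{MT1} can be seen in (\ref{layers}): the pairings (\ref{perfect}) identify one copy of $T$ with its dual, and $T^2$ with the dual of $A$. As $\bt_d(q)$ vanishes in a field, the same algebra describes the blocks of the $q$-Schur algebras over $F$, for every root of unity $q$.
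\end{remark}

Let $V$ be the natural module of rank two, and let $TL_r=\End_{\cS_{R,q}(2,r)}(V^{\otimes r})$ be the Temperley--Lieb algebra over $R$, for $r\geq1$ (see \cite{DPS} for Schur--Weyl duality over rings). Choose $n$ with $p^n>r$. For a class $\Gamma$, let $f_\Gamma$ be the sum of the $e_{\bar c}$ with $N_c\in\Gamma\cap\Lambda_r$, omitting $N_c=1$ if $\ell=2$.

\begin{cor}\label{TL}
The algebra $TL_r$ is Morita equivalent to $\prod_\Gamma f_\Gamma\,\cA_{p^n}(R;\bt_{d(\Gamma)}(q))\,f_\Gamma$.
\end{cor}

\begin{proof}
Call a module over $\cO$ tilting if it has a standard and a costandard filtration. Tensor space is tilting \cite{DPS}, and homomorphism spaces between tilting modules commute with base change (\cite{Rou}, Section 4). Let $T(N_c)$ be the $\cS$-module corresponding to $Te_{\bar c}$ under Theorem \ref{schurthm}. By Theorem \ref{ringel} and Corollary \ref{isblock}, it is tilting, and reduces over $\kappa$ to the indecomposable tilting module of highest label $N_c$.

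Over $\kappa$, the summands of tensor space are the indecomposable tilting modules belonging to $\ell$-regular partitions (\cite{Do}, Section 4.3). This excludes only the label $1$, and only when $\ell=2$. A decomposition over $\kappa$ lifts to a homomorphism from a direct sum of modules $T(N)$ to $V^{\otimes r}$, which is an isomorphism by Nakayama's lemma. Now change base to $R$, and use $\End_A(T)^{op}\cong A\cong A^{op}$.
\end{proof}

\section{Generators and relations}

Here we present $A_n$ by a quiver with relations, and deduce Corollary \ref{classify}. The quiver is that of \cite{MT2}, and up to signs the relations deform those given there.

The vertices are the integers $0\leq c<p^n$. Let $1\leq i\leq n$, and suppose $i=1$ or $c_{i-1}\leq p-2$. If $c_i\leq p-2$, there is an ascending arrow of index $i$ starting at $c$, which replaces $c_i$ by $c_i+1$. If $c_i\geq1$, there is a descending one, which replaces $c_i$ by $c_i-1$. When $i>1$, both also replace $c_{i-1}$ by $p-2-c_{i-1}$. Let $X_i$ and $Y_i$ be the sums of the ascending and the descending arrows of index $i$, and let $W_i$ stand for either. Put
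$$g_0=1,\qquad g_i=\sum_{c_i\leq p-2}e_c,\qquad h_i=\sum_{c_i\geq1}e_c.$$

\begin{thm}\label{quiver}
The algebra $A_n$ is the path algebra of this quiver over $\cR_n$, modulo the relations
\begin{enumerate}
\item[(i)] $X_i^2=Y_i^2=0$ and $(X_iY_i+Y_iX_i)h_i=t_ig_{i-1}h_i$;
\item[(ii)] $W_iW_j=W_jW_i$ for $|i-j|\geq2$;
\item[(iii)] $g_i(W_{i+1}X_i-Y_iW_{i+1})g_i=0=g_i(W_{i+1}Y_i-X_iW_{i+1})g_i$;
\item[(iv)] for $p=2$ only, $X_iW_{i+1}Y_i=0$ and $W_{i+1}Y_iX_i+Y_iX_iW_{i+1}=t_ig_{i-1}W_{i+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tilde A_n$ be the algebra so presented. Send $X_i$, respectively $Y_i$, to the tensor with $e\xi e$, respectively $e\eta e$, in factor $i$, with $e\sigma e$ in factor $i-1$ (or $\sigma$, if $i=1$), and with the identity elsewhere. Since $e\sigma e=\sigma(e_0+\dots+e_{p-2})$, the relations follow factor by factor from those of $Z\oplus Z\sigma$. We obtain a homomorphism $\tilde A_n\to A_n$. We prove that it is bijective by induction on $n$, the case $n=0$ being trivial.

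Write $A=A_{n-1}$, $T=T_{n-1}$, $g=g_{n-1}$, and $\theta=e\sigma e\otimes1\in T$ (or $\theta=\sigma$, if $n=1$). Then $\theta^2=g$, and $\phi(a)=\theta a\theta$ defines an automorphism of $gAg$.

\emph{Step 1. The bimodule $T$ is generated by $\theta$, subject to the relations}
\begin{equation}\label{theta}
\theta=g\theta g,\qquad\theta a=\phi(a)\theta\quad(a\in gAg),\qquad(1-g)A\theta A(1-g)=0.
\end{equation}
These hold in $T$; for the last, $e_{p-1}\bx e_{p-1}=0$ gives $(1-g)T(1-g)=0$. Let $\tilde T$ be the bimodule they present. Left multiplication by the generator maps $gA$ onto $g\tilde T$. The composite $gA\to g\tilde T\to gT$ is bijective, because $\theta^2=g$. So $g\tilde T\cong gT$, and similarly $\tilde Tg\cong Tg$. Since $(1-g)\tilde T(1-g)=0$, we get $\tilde T\cong T$. It follows from (\ref{theta}) that the bimodule $T\otimes_AT$ is generated by $\theta\otimes\theta$.

\emph{Step 2.} By induction, the relations with indices less than $n$ give a homomorphism $A\to\tilde A_n$. Its image commutes with the idempotents $1_k=\sum_{c_n=k}e_c$. \emph{We claim that $W=W_n\in\tilde A_n$ satisfies the relations (\ref{theta}) in place of $\theta$.} The first is clear from the quiver, and for $n=1$ there is nothing more to check.

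Let $n\geq2$, and put $X=X_{n-1}$, $Y=Y_{n-1}$. Let $B=\bigoplus_k\ZZ[t_{n-1}]e_k\otimes A_{n-2}$ be the subalgebra of $A$ generated by the vertices and the arrows of index less than $n-1$. By (\ref{layers}), and Step 1 applied to $T_{n-2}$,
$$A=B+BXB+BYB+BYXB.$$
So $gAg$ is generated by $gB$, $gXg$, $gYg$ and $YX$. If $p\geq3$ the last generator is redundant: it equals $gYg\cdot gXg$ at vertices with $c_{n-1}<p-2$, and (i) expresses it in terms of the others where $c_{n-1}=p-2$. The relation $Wa=\phi(a)W$ now follows from the shape of the quiver, (ii), (iii) and, when $p=2$, the second part of (iv).

Paths in $gA(1-g)$ end, and paths in $(1-g)Ag$ start, at vertices with $c_{n-1}=p-2$. As $W$ changes this digit to $0$, the last relation of (\ref{theta}) holds when $p\geq3$. When $p=2$ we must show that $XBWBY=0$. We know that $WB=BW$. The idempotent $g'=g_{n-2}$ commutes with $W$, and in $A$ we have $X=Xg'$, $Y=g'Y$ and $Xg'Bg'\subseteq BX$. Hence $XBWBY\subseteq BXWY$, which is zero by (iv).

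\emph{Step 3.} By Steps 1 and 2 there are bimodule maps $T\to\tilde A_n$, written $x\mapsto X_n[x]$ and $x\mapsto Y_n[x]$, which send $\theta$ to $X_n$ and $Y_n$. For $x,x'\in T$ and $k\geq1$ we have
$$X_n[x]X_n[x']=0=Y_n[x]Y_n[x'],\qquad\big(X_n[x]Y_n[x']+Y_n[x]X_n[x']\big)1_k=t_nxx'1_k.$$
Indeed, these are identities between bimodule maps on $T\otimes_AT$, and they hold on $\theta\otimes\theta$ by (i). Also $Y_n[x]1_0=0=X_n[x]1_{p-1}$. Therefore $\tilde A_n$ is spanned over $\ZZ[t_n]$ by the spaces $A1_k$ for $0\leq k\leq p-1$, together with
$$X_n[T]1_k,\qquad Y_n[T]1_{k+1},\qquad Y_n[T]X_n[T]1_k\qquad(0\leq k\leq p-2).$$
These spaces are quotients of $A$, $T$, $T$ and $T\otimes_AT$ respectively. Since $T\otimes_AT\cong T^2$, they map isomorphically onto the summands in (\ref{layers}).
\end{proof}

Corollary \ref{classify} follows from Theorem \ref{main} and the next proposition.

\begin{prop}
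Let $\bt,\bt'$ be sequences in the maximal ideal of a local ring $R$. The algebras $\cA=\cA_M(R;\bt)$ and $\cA'=\cA_{M'}(R;\bt')$ are Morita equivalent over $R$ if and only if $M=M'$, and $t_iR=t'_iR$ whenever $p^{i-1}<M$.
\end{prop}

\begin{proof}
Suppose the conditions hold, and take $n$ least with $p^n\geq M$. Since $R$ is local, $t'_i=u_it_i$ for units $u_1,\dots,u_n$. An arrow of index $i$ changes the parity of $\lfloor c/p^{i-1}\rfloor$. An arrow of smaller index preserves it. So does an arrow of index $j>i$, since it changes $c$ by a multiple of $2p^{j-2}$. Multiply each arrow of index $i$ by $u_i$ if this parity is even at its source. By Theorem \ref{quiver}, this turns the relations for $\bt$ into those for $\bt'$. It fixes the vertices, so $\cA\cong\cA'$.

Conversely, by Corollary \ref{isblock} a Morita equivalence yields an isomorphism $\cA\cong\cA'$ which matches the idempotents $e_c$ with the $e'_c$ in some order. So $M=M'$. For every $c<M-1$ we have $c=w(c+1,\nu)$ for some $\nu$, by Lemma \ref{modelloc}. By Proposition \ref{basis}, $M-1$ is therefore the only vertex $c$ at which $e_c\cA e_c$ has rank one. Factoring it out and repeating, we find that $e_c$ is matched with $e'_c$ for every $c$. Hence $e_wQ(c)\cong e'_wQ'(c)$ for all $w$ and $c$. Take $c=p^{i-1}<M$ and $w=w(c,\delta)$, where $\delta\in D^0(c)$ has $\delta_i$ as its only nonzero entry. Theorem \ref{qh} gives $R/t_iR\cong R/t'_iR$ as $R$-modules.
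\end{proof}

\section{Epilogue}

Two directions for further work suggest themselves.

\begin{remark}
The Weyl modules of $GL_2$ over $\ZZ_{(p)}$ are specialisations of the $\ZZ^n$-graded standard modules of $A_n$. Their extension groups are therefore computed by setting every $t_i$ equal to $p$ in finite complexes of free $\ZZ^n$-graded $\cR_n$-modules. We have not determined these complexes. Doing so would give the integral extension groups between Weyl modules for $GL_2$ in all degrees.
\end{remark}

\begin{remark}
Theorem \ref{rigid} makes no reference to $GL_2$, but its hypotheses are strong. In higher rank the modules $Q(\la)_\fp$ are in general not simple. Lemma \ref{glue} still applies, and reduces the comparison of two blocks over $\cO$ to a comparison of the modules $Q(\la)$. It would be interesting to know how far these are determined by their localisations at the cyclotomic primes, where one has the Kazhdan--Lusztig theory of quantum groups in characteristic zero.
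\end{remark}

\end{document}
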